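# Volumes of semi-adequate links: removing the error term

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K$ be a hyperbolic link with a diagram that has an adequate homogeneous state $\sigma$. We prove that $\operatorname{vol}(S^3\setminus K)\ge v_8\,\chi_-(\mathbb G'_\sigma)$, with no further hypothesis on the diagram. This raises the Finlinson–Purcell bound for Montesinos links by $v_8$ and extends it to all hyperbolic semi-adequate links. It also removes the error term $\|E_c\|$ from the general bound of Futer, Kalfagianni and Purcell.

## 1. Introduction

A Kauffman state $\sigma$ of a link diagram has a state graph $\mathbb G_\sigma$, with a vertex for each state circle and an edge for each crossing. Identifying edges with the same endpoints gives the reduced graph $\mathbb G'_\sigma$. The state is *adequate* if $\mathbb G_\sigma$ has no loops. It is *homogeneous* if, in each block of $\mathbb G_\sigma$, all crossings are resolved in the same way. The all-$A$ state of an $A$-adequate diagram is an example. Write $\chi_-=\max(-\chi,0)$, summed over components, and let $v_8=3.6638\ldots$ be the volume of the regular ideal octahedron.

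### Previous results

The best general estimate I know is due to Futer, Kalfagianni and Purcell [FKP, Theorem 9.3]. For an adequate homogeneous state of a prime diagram of a hyperbolic link,

$$\operatorname{vol}(S^3\setminus K)\ \ge\ v_8\big(\chi_-(\mathbb G'_\sigma)-\|E_c\|\big).$$

Here $\|E_c\|$ counts complex essential product disks, and it can cancel the main term completely. It has been controlled in special cases.

* It can be dropped for alternating links, by Lackenby [La] and Agol–Storm–Thurston [AST].
* It vanishes if every 2-edge loop of $\mathbb G_\sigma$ comes from a single twist region. See [FKP, Corollary 5.19] and Bartholomew–McQuarrie–Purcell–Weser [BMPW].
* It vanishes for the all-$A$ state of a reduced admissible Montesinos diagram with at least three positive tangles [FKP, Theorem 8.6].
* For the remaining hyperbolic Montesinos links, Finlinson and Purcell [FP, Theorem 1.1] proved $\operatorname{vol}\ge v_8(\chi_-(\mathbb G'_\sigma)-1)$.

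Related estimates hold for highly twisted diagrams [FKP2] and certain closed braids [Gi]. I know of no earlier lower bound that holds for all hyperbolic semi-adequate links and tends to infinity with $\chi_-(\mathbb G'_\sigma)$.

### New results

**Theorem 1.1.** *Let $K\subset S^3$ be a hyperbolic link, and let $\sigma$ be an adequate homogeneous state of any diagram of $K$. Then*

$$\operatorname{vol}(S^3\setminus K)\ \ge\ v_8\,\chi_-(\mathbb G'_\sigma).$$

Equality holds for checkerboard states of the Whitehead link and the Borromean rings.

For an $A$-adequate link, the stable penultimate coefficient $\beta'_K$ of the colored Jones polynomials satisfies $|\beta'_K|=1-\chi(\mathbb G'_A)$. The second coefficient $\beta_K$ plays the same role for $B$-adequate links [DL]. Hence:

**Corollary 1.2.** *Every hyperbolic $A$-adequate link satisfies $\operatorname{vol}(S^3\setminus K)\ge v_8(|\beta'_K|-1)$. Every hyperbolic adequate link satisfies $\operatorname{vol}(S^3\setminus K)\ge \frac{v_8}{2}(|\beta_K|+|\beta'_K|-2)$.*

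**Corollary 1.3.** *Let $K$ be a hyperbolic Montesinos link with a reduced admissible diagram. Then $\operatorname{vol}(S^3\setminus K)\ge v_8\chi_-(\mathbb G'_A)$ if there are at least two positive tangles, and $\operatorname{vol}(S^3\setminus K)\ge v_8\chi_-(\mathbb G'_B)$ if there are at least two negative tangles. If both conditions hold, then*

$$\operatorname{vol}(S^3\setminus K)\ \ge\ \tfrac{v_8}{4}\,(t-\#K-4),$$

*where $t$ is the twist number and $\#K$ is the number of components.*

Indeed, these states are adequate. The last bound follows by averaging the first two and using $-\chi(\mathbb G'_A)-\chi(\mathbb G'_B)\ge (t-\#K-4)/2$, proved in [FP, Section 5]. Thus the lower bounds in both main theorems of [FP] increase by $v_8$.

### Method

We do not show that $\|E_c\|=0$ for some diagram. Instead we replace the state surface by an essential surface that need not be a spanning surface.

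Think of the cycles of $\mathbb G'_\sigma$ as distributed among several pieces of the surface complement. Each piece costs one unit of Euler characteristic, so we move the surface to make pieces merge. There are two moves: passing to a vertex of a twisted Thurston norm ball, and sliding the surface across a piece.

The relation between guts and faces of the Thurston norm comes from Agol [Ag] and Agol–Zhang [AZ]. Merging guts components to gain volume appears in Zhang [Zh]. The use of complementary plumbing disks goes back to Hatcher–Thurston [HT].

## 2. Conventions and quoted results

Let $M$ be the exterior of $K$, and put $b=b_1(\mathbb G'_\sigma)$. We must show that $\operatorname{vol}(M)\ge v_8(b-1)$, so we assume $b\ge2$.

Surfaces are properly embedded and may be disconnected. A surface is *essential* if it is two-sided and every component is $\pi_1$-injective with $\chi<0$. It is *bounding* if its complementary regions can be colored black and white, with opposite colors across each component. The *double* of a surface is the frontier of its regular neighborhood, and is always bounding. We write $M|F$ for $M$ minus an open regular neighborhood of $F$.

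A *piece* is a compact orientable irreducible 3-manifold whose boundary is divided into vertical annuli $\partial_v$ and a horizontal surface $\partial_h$. The components of $\partial_h$ are its *faces*. A piece is *essential* if its faces and vertical annuli are $\pi_1$-injective, and no spanning arc of a vertical annulus is homotopic rel endpoints into $\partial_h$. When we call a piece an $I$-bundle, $\partial_h$ is the associated $\partial I$-bundle. If $F$ is essential and meets every boundary torus, then $M|F$ is a union of essential pieces, with $\partial_v\subset\partial M$.

We use the following results.

**(A) Characteristic submanifolds** [JS, Jo]. Let $N$ be compact, orientable and irreducible, and let $T\subset\partial N$ be $\pi_1$-injective. The *window* of $(N,T)$ is the union of the components of its characteristic submanifold that are $I$-bundles with $\chi<0$. For a piece we take $T=\partial_h$. Disjoint essential annuli and essential $I$-bundles can be isotoped into the characteristic submanifold, so as to be vertical where they lie in the window.

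Let $\Theta$ be a finite connected graph of rank at least two. A *basic homotopy* is a $\pi_1$-injective map $(\Theta\times I,\Theta\times\partial I)\to(N,T)$ whose tracks are not homotopic rel endpoints into $T$. Every basic homotopy deforms, as a map of pairs, into the window.

If $F$ is essential in an irreducible manifold, a homotopy between two $\pi_1$-injective maps $\Theta\to F$ deforms rel ends to a *reduced* one. This is a concatenation of homotopies in $F$ and basic homotopies in the complement, crossing $F$ between consecutive basic homotopies. It follows a geodesic in the tree dual to $F$; compare [BCSZ].

**(B) Volume** [AST, Theorem 9.1]. If $F\subset M$ is essential, then $\operatorname{vol}(M)\ge -v_8\,\chi(\operatorname{guts}(M|F))$. Here $\chi(\operatorname{guts}(M|F))=\chi(M|F)-\chi(\text{window})$.

**(C) Finiteness.** Up to isotopy, $M$ contains finitely many essential surfaces of a given Euler characteristic. See [LT, Theorem 1.1] for a quantitative version.

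**(D) The Thurston norm** [Th]. A seminorm that is integral on a lattice is the maximum of finitely many integral linear forms. In a surface bundle over the circle, a coherently oriented union of fibers is norm-minimizing.

**(E) Products** [He, Theorem 10.2]. If a face $E$ of a connected piece $N$ has $\chi(E)<0$ and $\pi_1E\to\pi_1N$ is an isomorphism, then $(N,E)\cong(E\times I,E\times0)$.

**Lemma 2.1.** *Let $N$ be obtained from essential pieces by gluing some vertical annuli in pairs.*

*(a) Let $E$ be $\partial_hN$, or a surface meeting each piece in parallel copies of faces. In the universal cover, each lift of a component of $E$ meets each lifted piece in at most one component. Moreover, $N$ is essential.*

*(b) The window of $N$ can be isotoped so that each piece with empty window is either disjoint from it or contained in it as a sub-$I$-bundle.*

*Proof.* (a) The universal cover is a tree $\mathcal T$ of simply connected lifted pieces glued along strips. Each lifted face is simply connected. By the condition on spanning arcs, it meets each strip in at most one line. So the graph recording how a lift of $E$ is assembled from lifted faces immerses in $\mathcal T$. It is therefore an embedded subtree. In particular, lifts of $\partial_hN$ are simply connected, and the two edges of a strip lie on different lifts.

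(b) By (A), we may assume that each gluing annulus is vertical in the window or disjoint from it. The window then meets a piece with empty window in $I$-bundles over annuli and Möbius bands. If the whole vertical boundary of such a bundle consists of gluing annuli, the bundle is the entire piece. Otherwise it is a collar of a frontier annulus of the window, and an isotopy removes it. ∎

## 3. A model for the link exterior

A connected plane graph $\Gamma$ determines, up to mirror image, an alternating diagram with a checkerboard surface $S_\Gamma$ whose spine is $\Gamma$. We regard the exterior of the $I$-bundle $N(S_\Gamma)\subset S^3$ as a piece, with the same horizontal and vertical boundary as $N(S_\Gamma)$.

**Proposition 3.1.** *There are simple 2-connected plane graphs $\Gamma_1,\dots,\Gamma_m$ with $\sum b_1(\Gamma_j)=b$, a bounding surface $S\subset M$, and a submanifold $Q=\bigsqcup Q_j\subset\operatorname{int}M$ such that:*

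1. *$Q_j$ is a copy of the exterior of $S_{\Gamma_j}$, and $S^3\setminus\operatorname{int}Q=N(S_{\Gamma_1})\#\cdots\#N(S_{\Gamma_m})$;*
2. *$M|S$ is obtained by gluing $Q$ along $\partial_vQ$ to an $I$-bundle;*
3. *$S$ meets every boundary torus, in a non-meridional slope.*

*Proof.* By homogeneity, the state surface is an iterated Murasugi sum of the checkerboard surfaces $S_B$ of the blocks $B$ of $\mathbb G_\sigma$ [Oz]. Concretely, to add a block along a state disk $\Delta$, take a nearby disk $\Delta'$ with the same boundary. The bands and other disks of the new block go inside the thin ball bounded by $\Delta\cup\Delta'$.

Keep the extra disk $\Delta'$ at every step. In the resulting 2-complex, a state circle that lies in $k$ blocks bounds $k$ disks. There is one complementary region $Q_B$ for each block. It is a copy of the exterior of $S_B$, because the balls containing the other blocks merely thicken the state disks of $B$. The spheres formed by pairs of disks exhibit the complement of $\bigcup Q_B$ as the connected sum of the $N(S_B)$.

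Choose $n$ divisible by $2k$ for every $k$ that occurs. Take $n$ parallel copies of each band, and $n/k$ copies of each of the $k$ disks at a circle. Along the attaching arc of a band, join the $n$ disk sheets to the $n$ band sheets in the unique embedded way. Elsewhere the sheets end on $\partial M$. This defines $S$.

All multiplicities are even, so $S$ is bounding. Its boundary runs $n$ times along each component of $K$, which gives (3). The space between adjacent sheets is an $I$-bundle, and the rest of $M|S$ is $\bigcup Q_B$.

It remains to remove multiple edges. Let $e,e'$ be edges of $B$ with the same endpoints. They form a circle $\lambda$ in the plane. Let $B_1$ and $B_2$ be the subgraphs in the two closed disks bounded by $\lambda$, each with $e'$ deleted. Each is again a block, with fewer edges than $B$. The first Betti numbers of their reduced graphs add up to that of the reduced graph of $B$.

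The exterior of $S_B$ consists of the upper and lower checkerboard polyhedra, glued along the white faces. In each polyhedron, $\lambda$ bounds a product disk, whose boundary passes through the ideal vertices $e$ and $e'$. Cut along these two disks. On either side, each disk becomes part of the vertical boundary and merges $e$ and $e'$ into one ideal vertex. We obtain the polyhedra of $B_1$ and $B_2$ with their usual gluings.

Each resulting handlebody is a regular neighborhood of the suspension of the centers of its white faces. So it is ambient isotopic, with its boundary pattern, to the exterior of $S_{B_i}$. The two product disks extend to a sphere separating the two handlebodies.

Repeat until all graphs are simple. Add to the $I$-bundle the neighborhoods of the product disks and the pieces $D^2\times I$ that come from single edges. Finally, add to it a collar of the vertical boundary of the remaining pieces, so that these lie in $\operatorname{int}M$. ∎

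We regard $\partial_hQ$ as a subsurface of $S$, and push $S$ slightly off $Q$ when convenient. Put $X=M\setminus\operatorname{int}Q$.

### An auxiliary fibered manifold

Replace each $Q_j$ by a second copy $P_j$ of $N(S_{\Gamma_j})$, glued by the identity. We call the $P_j$ *plugs*. By (1), this turns $S^3$ into a connected sum of doubled handlebodies, namely $\#^b(S^1\times S^2)$. Its fundamental group is the free group of rank $b$

$$\Lambda=\pi_1P_1*\cdots*\pi_1P_m.$$

Put $M^*=X\cup\bigcup P_j$. In general, a star indicates that the $Q_j$ inside a submanifold have been replaced by plugs. The group $\pi_1M^*$ surjects onto $\Lambda$, and the kernel is normally generated by meridians.

By (2), $M^*|S$ is an $I$-bundle. Its fibers join up to a one-dimensional foliation of $M^*$, tangent to the boundary. Let $w:\pi_1M^*\to\{\pm1\}$ be the orientation character of this foliation. Let $\widetilde M\to M^*$ be the associated double cover, with involution $\tau$. If $w$ is trivial, $\widetilde M$ is two copies of $M^*$. Tildes denote preimages in $\widetilde M$.

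The manifold $\widetilde M$ fibers over the circle, and $\widetilde S$ is a union of fibers. The fibers have boundary, and they have $\chi<0$ because $b\ge 2$. On each boundary torus the foliation is transverse to a fibration by circles, so $w$ is trivial there. Hence $w$ factors through $\Lambda$.

**Lemma 3.2.** *Each $Q_j$ is an essential piece with empty window, and $S$ is essential in $M$. Each $\pi_1Q_j$ injects into $\pi_1M$ and is not peripheral.*

*Proof.* If $\Gamma_j$ is a cycle of length $\ell\ge3$, then $Q_j$ is a solid torus. Its vertical annuli wind $p$ times around it, where $p=\ell$ for odd $\ell$ and $p=\ell/2$ for even $\ell$. So $p\ge2$, and the first claim is clear.

Otherwise $S_{\Gamma_j}$ is $\pi_1$-essential [Oz], and the faces of $Q_j$ have $\chi<0$. It follows that $Q_j$ is an essential piece. By [FKP, Corollary 5.19], a prime $A$-adequate diagram with no 2-edge loops has $\chi_-(\operatorname{guts})=\chi_-(\mathbb G_A)$. Since $\chi(Q_j)=\chi(\Gamma_j)$, the window is empty.

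The cores of $\partial_vQ$ are nontrivial in $\Lambda$. So the $I$-bundle in (2) has no component $D^2\times I$. Lemma 2.1 now shows that $S$ is essential, and each $\pi_1Q_j$ injects.

Only a solid torus $Q_j$ could be peripheral. Let $a$ generate its fundamental group. Since $p\ge2$, the element $a$ preserves a lift of $Q_j$ but none of its faces or strips. By Lemma 2.1(a), it preserves no lift of $S$ adjacent to that region. So $a$ fixes a vertex but no edge of the tree dual to $S$. But a peripheral element that fixes a vertex is a multiple of the boundary slope of $S$, and so fixes an edge. ∎

In particular, no $Q_j$ lies in a ball in $M$, so $X$ is irreducible.

## 4. A twisted Thurston norm

From now on, a surface in $X$ has its boundary on $\partial M$. A *co-orientation* of a surface $F\subset X$ is a transverse orientation of $\widetilde F$ that is reversed by $\tau$. It gives a class

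$$[F]\in H^1(M^*;\mathbb Q_w)=\{\alpha\in H^1(\widetilde M;\mathbb Q):\tau^*\alpha=-\alpha\}.$$

The foliation co-orients $S$. Double curve sums of co-oriented surfaces are defined as usual. Note that $w$ is trivial on any two-sided co-oriented surface.

An arc in $X|F$ with both ends on $F$ is *coherent* if its lifts join the positive side of $\widetilde F$ to the negative side. An $I$-bundle or vertical annulus is coherent if its fibers are. We say that $F$ has *coherent boundary* if its boundary curves on each torus are essential and co-oriented in the same direction.

By (D), applied to $\widetilde M$, there is a rational linear form $e$ on $H^1(M^*;\mathbb Q_w)$ such that

$$e([F])\le\chi_-(F)\ \text{ for every co-oriented }F,\qquad e([S])=\chi_-(S).\tag{4.1}$$

**Lemma 4.1.** *A co-oriented connected surface $T\subset X$ with $\chi(T)\ge0$ has $[T]=0$.*

*Proof.* By doubling, we may assume that $T$ is two-sided. Spheres and disks have class zero, and so do tori and annuli that compress in $M^*$. An annulus with essential boundary is boundary-parallel in $M$. The region of parallelism contains no $Q_j$, by Lemma 3.2, so its class is zero too.

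Now let $T$ be a torus that is incompressible in $M^*$. Isotope it in $M^*$ to meet the $I$-bundle $M^*|S$ in vertical annuli, lying over a multicurve $c$ in the base. Every loop in a plug is homotopic off $T$. In the universal cover, each lift of $T$ meets each lifted $I$-bundle in at most one strip. It follows that loops in the bases of the plugs have zero geometric intersection with $c$.

We may therefore isotope $c$ off these bases. This gives an isotopic torus in $X$, made of annuli that are essential in $M|S$. That torus is $\pi_1$-injective in $M$, hence boundary-parallel. Again the region of parallelism contains no $Q_j$. ∎

Let $L$ be the lattice of anti-invariant classes in $H^1(\widetilde M;\mathbb Z)$ that vanish on the preimages of the plugs. For $\alpha\in L$, define

$$x(\alpha)=\tfrac12\min\{\chi_-(F):F\subset X\text{ co-oriented},\ [F]=2\alpha\}.$$

Such surfaces exist. Represent $\alpha$ by a map $g:\widetilde M\to\mathbb R/\mathbb Z$ that is zero near the plugs, and take the preimage of $1/2$ under $g-g\circ\tau$, for generic $g$.

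**Lemma 4.2.** *The function $x$ extends to a seminorm that is the maximum of finitely many rational linear forms. Every co-oriented $F\subset X$ satisfies $e([F])\le x([F])\le\chi_-(F)$.*

*Proof.* We adapt Thurston's argument. Taking multiples of a surface gives $x(n\alpha)\le nx(\alpha)$.

Conversely, suppose $[F]=2n\alpha$. The circle-valued map dual to $\widetilde F$ lifts to the $2n$-fold cover of the circle. This divides $\widetilde F$ into $2n$ surfaces of class $\alpha$, which are permuted by $\tau$. Take one with least $\chi_-$ together with its image under $\tau$, or two parallel copies of it if it is invariant. The quotient has class $2\alpha$ and complexity at most $\chi_-(F)/n$. So $x$ is homogeneous.

For subadditivity, take minimizing surfaces for two classes, and double them to make them two-sided. Compress them in $X$ and discard spheres and disks. Join adjacent oppositely co-oriented boundary curves by annuli, and compress again if needed. Put the boundaries in minimal position and remove trivial circles of intersection. The double curve sum then has no spheres or disks, so $\chi_-$ adds.

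The remaining claims follow from (D), (4.1) and doubling. ∎

Let $V\subset H^1(\Lambda;\mathbb Q_w)$ consist of the classes that vanish on every $\pi_1P_j$. We regard $V$ as a subspace of $L\otimes\mathbb Q$, and set

$$\mathcal P=\{\alpha\in[S]+V\otimes\mathbb R:\ x(\alpha)=e(\alpha)\}.$$

Since $x\ge e$, this is a rational convex polyhedron. It contains $[S]$.

It contains no line. Otherwise it would contain a line with a rational direction $v\ne0$. Then $x(\pm v)=\pm e(v)$, so $x(v)=0$, contrary to Lemma 4.1. Hence $\mathcal P$ has a rational vertex. **Fix such a vertex $\alpha_0$.**

Call a co-oriented surface $F\subset X$ *good* if:

* it is two-sided, has coherent boundary, and all its components have $\chi<0$;
* $[F]$ is a positive multiple of a class in $[S]+V$;
* $\chi_-(F)=e([F])$.

Some positive multiple of $\alpha_0$ is represented by a good bounding surface. To find one, take a minimizing surface, make its boundary coherent as above, discard components with $\chi\ge0$ using Lemma 4.1, and double.

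Classes in $V$ vanish on meridians. So a good surface pairs nontrivially with every meridian, with the same sign as $S$. In particular, it meets every boundary torus.

**Lemma 4.3.** *Let $F$ be good. Every component of $\widetilde F$ is norm-minimizing, with positive norm, and $F$ is $\pi_1$-injective in $M^*$ and in $X$. Let $J\subset X|F$ be a connected $I$-bundle with $\chi(J)<0$, whose horizontal boundary lies on $F$ and is $\pi_1$-injective. Then $J$ is coherent.*

*Proof.* Equality in (4.1) for $F$ forces equality for each component. So the lifted components are norm-minimizing. They have $\chi<0$, so they are incompressible.

For the last claim, double $F$ so that $\partial_hJ$ embeds in it. If $J$ is not coherent, then $w$ is trivial on $J$, and $\partial_hJ$ points entirely inward or entirely outward. Replace $\partial_hJ$ by $\partial_vJ$. This preserves $[F]$, increases $\chi$, and creates no spheres or disks. That contradicts (4.1). ∎

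## 5. Returning to the link exterior

Good surfaces were defined using $M^*$. We now control them in $M$.

**Proposition 5.1.** *A good bounding surface $F$ is essential in $M$, and the window of $M|F$ can be isotoped off $Q$.*

*Proof.* **Step 1: auxiliary surfaces.** Keep $F$ disjoint from $Q$, and let $S$ contain $\partial_hQ$. Put $\partial F$ and $\partial S$ in minimal position, and remove trivial circles of $F\cap S$ by an isotopy in $X$.

Let $F_n$ be the double curve sum of $S$ with $n$ parallel copies of $F$. It is bounding, contains $\partial_hQ$, has coherent boundary, and has no spheres or disks. It has no annuli, since an annulus would pair nontrivially with a meridian, contrary to Lemma 4.1.

Discard the tori of $F_n$, and call the result $G=G_n$. By Lemma 4.1 and additivity of $\chi$, the surface $G$ is good. It contains the faces of every $Q_j$ that is not a solid torus.

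**Step 2: the proposition holds for $G$.** For the solid tori we use an annulus argument modeled on [CGLS, §2.4].

Let $Q_j$ be a solid torus. We claim that there is an annulus $B_j$ from $Q_j$ to $G$, whose interior misses $G\cup Q$ and whose core is parallel to the cores of the faces of $Q_j$. If a face of $Q_j$ lies in $G$, push $G$ slightly off $Q_j$ and take a short annulus.

Otherwise the faces of $Q_j$ lie in discarded tori. Cut $S$ into patches along the double curves. The patches lying in tori are annuli. Start at a face of $Q_j$ and follow $S$ through such patches until reaching $G$. This must happen, since $S$ has no torus component. If we meet a second face of $Q_j$ on the way, we start from that face instead. Cores of faces of different solid tori lie in different free factors of $\Lambda$. So we meet no other $Q_i$, and the annuli $B_j$ are disjoint.

Let $U_j$ be a regular neighborhood of $Q_j\cup B_j$ in $M|G$. It is a solid torus, bounded by an annulus $E_j\subset G$ and a frontier annulus $A_j$. Both wind $p\ge2$ times, so $U_j$ is an essential piece.

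Cut $M|G$ into the $U_j$, the $Q_j$ that are not solid tori, and a remainder $N_0\subset X$. We check that $N_0$ is essential. Its faces and vertical annuli are $\pi_1$-injective, by Lemma 4.3. The annuli in $\partial M$ and $\partial_vQ$ are coherent, so their spanning arcs are not homotopic into $G$.

Suppose a spanning arc $s$ of $A_j$ is homotopic into $\partial_hN_0$. Close $s$ up by a spanning arc of $E_j$. The resulting loop is homotopic in $X$ to a loop in $G$ that crosses the core of $E_j$ exactly once. There are two cases.

* If $\Gamma_j$ has odd length, then $w$ is nontrivial on $U_j^*$ and trivial on $E_j$. So $w$ is nontrivial on our loop. But $w$ is trivial on $G$.
* If $\Gamma_j$ has even length, then $A_j$ and $E_j$ are parallel in $U_j^*$. So we can choose the loop to be null-homotopic in $M^*$. This contradicts Lemma 4.3.

By Lemma 2.1, $G$ is essential in $M$. Moreover, its window can be isotoped into $N_0$, except that it may contain some $U_j$ that are $I$-bundles. Such a $U_j$ has $p=2$, so $\Gamma_j$ has length four. Then $A_j$ is parallel into $G$ in $M^*$, so it is not coherent.

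If a component of the window contained such pieces $U_j$, deleting them would leave an incoherent $I$-bundle with $\chi<0$ in $X|G$. This contradicts Lemma 4.3. So the window of $M|G$ lies in $X$.

**Step 3: spiraling.** In a collar of $F$, the surface $F_n$ consists of about $n$ consecutive fundamental domains of the infinite cyclic cover of $F$ defined by $F\cap S$. A map of a finite connected graph $\Theta\to F$ that is zero on $H_1$ lifts to this cover. For large $n$ it is therefore homotopic in $X$ into $F_n$. If the map is $\pi_1$-injective and $\Theta$ has rank at least two, it cannot land in a torus. So it is homotopic in $X$ into $G_n$.

Suppose a component of $F$ is not $\pi_1$-injective in $M$. The kernel meets the commutator subgroup nontrivially. Choose a nonabelian finitely generated subgroup of the commutator subgroup that contains a nontrivial element of the kernel. This subgroup is free and injects into $\pi_1X$. By the previous paragraph it is carried by some $G_n$, so it injects into $\pi_1M$ by Step 2. This is a contradiction. Hence $F$ is essential.

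**Step 4: the window.** Let $W$ be the window of $M|F$. Let $W'$ be the window of $X|F$ relative to the sides of $F$.

The fibers of $W'$ are essential in $M|F$. Otherwise the two faces of a lift of $W'$ would be disjoint lifted subsurfaces of a single lift of $F$, with the same nonabelian stabilizer. This is impossible in a surface. So $W'$ is isotopic into $W$.

Conversely, let $\Phi$ be a face of $W$. Choose a $\pi_1$-injective map $\Theta\to\Phi$ that is zero on $H_1$, where $\Theta$ has rank at least two and carries a loop filling $\Phi$. Following the fibers of $W$ gives a basic homotopy $h$ in $M|F$.

By Step 3, both ends of $h$ can be moved in $X$ into some $G_n$. Reduce the resulting homotopy with respect to $G_n$. By (A) and Step 2, each of its basic homotopies deforms into $X$. Thus $h$ deforms rel ends into $X$.

Now reduce this homotopy in $X$ with respect to $F$. Its basic homotopies deform into $W'$, whose fibers are essential in $M|F$. So it is reduced in $M$ as well. By uniqueness of geodesics in the dual tree, it has exactly one basic homotopy, and this starts on the same side of $F$ as $h$.

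Hence the filling loop is homotopic into $\partial_hW'$, and so $\Phi$ is isotopic into $\partial_hW'$. This holds for every $\Phi$. Therefore $W$ is isotopic to $W'\subset X$. ∎

## 6. Sliding

Let $F$ be good and bounding. Define an $I$-bundle $J\subset M|F$ as the union of:

* the window, isotoped off $Q$;
* collars of the annuli in $\partial M$;
* all product regions between a frontier annulus of the window and one of these collars.

The last regions contain no $Q_j$, by Lemma 3.2. Let $Z$ be the closure of $(M|F)\setminus J$. We call $Z$ the *core* of $F$.

By construction $Q\subset\operatorname{int}Z$. By Lemma 4.3 and coherence of the boundary, $J$ is coherent. The components $Z_i$ of $Z$ are essential pieces. None is an $I$-bundle, by maximality of the window and because $F$ has no annuli. By (B),

$$\operatorname{vol}(M)\ge -v_8\,\chi(Z).\tag{6.1}$$

Call $Z_i$ *even* if $w$ is trivial on $Z_i^*$, and *odd* otherwise.

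**Proposition 6.1.** *Some positive multiple of $\alpha_0$ is represented by a good bounding surface whose core is connected or has only odd components.*

To prove this, we define two moves. Suppose $Z_1$ is even. The co-orientation divides $\partial_hZ_1$ into an outward part $R_+$ and an inward part $R_-$. By coherence, each vertical annulus of $Z_1$ joins $R_+$ to $R_-$.

Color $M|F$ so that $Z_1$ is black, and let $N$ be the black part. Thus $\partial_hN=F$. Define $F_+\subset N$ to be a parallel copy of $\partial_hN$ outside $Z_1$, and two parallel copies of $R_+$ inside $Z_1$. In other words, we push $R_-$ across $Z_1$. Define $F_-$ in the same way, using two copies of $R_-$.

Let $Y_\pm\subset N$ be the region between $F$ and $F_\pm$. It consists of a collar of $F$ with a copy of $Z_1$ attached along $R_\mp$.

**Lemma 6.2.** *The surfaces $F_\pm$ are good and bounding, with $[F_\pm]=[F]$ and $\chi(F_\pm)=\chi(F)$.*

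*Proof.* They miss $Q$, inherit co-orientations, and have the same boundary as $F$. They differ from $F$ by the boundary of $Z_1^*$, on which $w$ is trivial. So they are bounding and have class $[F]$.

They have no spheres or disks, and they are $\pi_1$-injective in $M$ by Lemma 2.1. They have no annuli, as in Step 1 above. A torus component would be boundary-parallel and disjoint from $F$, which is impossible. Finally, $\chi(F_+)+\chi(F_-)=2\chi(F)$, so both attain equality in (4.1). ∎

Write $i(\cdot,\gamma)$ for the geometric intersection number with a free homotopy class $\gamma$ in $M$. A loop can be put in minimal position with all components of an essential surface at once, so $i$ is additive over components.

**Lemma 6.3.** *For every $\gamma$, we have $i(F_+,\gamma)+i(F_-,\gamma)\ge2\,i(F,\gamma)$.*

*Proof.* We may assume $i(F,\gamma)>0$. In minimal position, $\gamma$ meets $N$ in $i(F,\gamma)/2$ essential arcs. For such an arc $a$, let $m_\pm(a)$ be the least number of intersections with $F_\pm$ in its homotopy class. Then $i(F_\pm,\gamma)=\sum_a m_\pm(a)$.

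Each $m_\pm(a)$ is even, since both ends of $a$ lie in $Y_\pm$. By symmetry, it suffices to show that $m_+(a)=0$ implies $m_-(a)\ge4$.

If $m_+(a)=0$, then $a$ is homotopic to a concatenation of arcs in $F$ and $r\ge1$ arcs in $Z_1$ with both ends on $R_-$. Take $r$ minimal. Lift to the universal cover of the relevant component of $N$, and let $\mathcal T$ be the tree dual to the lifts of $\partial_vZ_1$.

The arc crosses lifts $z_1,\dots,z_r$ of $Z_1$. By minimality and Lemma 2.1(a), consecutive $z_k$ are distinct, and the arc enters and leaves each $z_k$ through distinct lifted faces of $R_-$. Each strip of $z_k$ borders exactly one such face. Hence the geodesics from $z_k$ to $z_{k+1}$ in $\mathcal T$ concatenate without backtracking.

The lifted arc meets the preimage of $F_-$ only in the $z_k$. It crosses two sheets on entering each $z_k$ and two on leaving. Consider the lifts of $F_-$ that contain the first two sheets. By Lemma 2.1(a) they are distinct, and they leave $z_1$ only through strips that border the entry face. So they contain neither exit sheet in $z_1$, and they miss $z_2,\dots,z_r$. The arc therefore crosses each of them exactly once.

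The same holds for the last two sheets. Thus four distinct lifts of $F_-$ separate the ends of the arc, and $m_-(a)\ge4$. ∎

**Lemma 6.4.** *If $Z$ has another component $Z_2$, then $i(F_+,\gamma)\ne i(F,\gamma)$ for some $\gamma$.*

*Proof.* Let $Y$ be the component of $Y_+$ that contains the copy of $Z_1$. The other components of $Y_+$ are products. So the components of $F$ and $F_+$ outside $\partial Y$ are parallel in pairs. By Lemma 6.2,

$$\chi(\partial Y\cap F)=\chi(\partial Y\cap F_+).\tag{6.2}$$

We claim that no face $E$ of $Y$ is $\pi_1$-surjective. Otherwise $Y\cong E\times I$ by (E). If every vertical annulus of $Y$ borders $E$, then $Y$ is an $I$-bundle. So is $Z_1$, which is cut from $Y$ by essential annuli, and this is false.

So some vertical annulus lies inside $E\times1$. Every vertical annulus of $Y$ joins $F$ to $F_+$. Hence whichever of these two surfaces contains $E$ also contains a face in $E\times1$. The faces in $E\times1$ have negative Euler characteristics adding up to $\chi(E)$. This contradicts (6.2), and proves the claim.

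Let $C$ be the component of $M\setminus\operatorname{int}Y$ that contains $Z_2$, slightly shrunk. If all faces of $C$ were $\pi_1$-surjective, then $C$ would be a product $I$-bundle by (E). The components of $F\cup F_+$ inside it would be horizontal, and $Z_2$ would be an $I$-bundle. So some face $E$ of $C$ is not $\pi_1$-surjective. It is also a face of $Y$.

Choose $g\in\pi_1Y\setminus\pi_1E$ and $g'\in\pi_1C\setminus\pi_1E$, and put $\gamma=gg'$. This loop is cyclically reduced with respect to $\partial_hY$. It crosses $E$ twice and crosses no other face of $Y$. Hence $|i(F_+,\gamma)-i(F,\gamma)|=2$. ∎

*Proof of Proposition 6.1.* Fix a positive multiple of $\alpha_0$ that is represented by a good bounding surface. All such representatives are essential in $M$ and have the same Euler characteristic. Enumerate the free homotopy classes as $\gamma_1,\gamma_2,\dots$. By (C), only finitely many sequences $(i(F,\gamma_k))_k$ occur. Choose $F$ whose sequence is lexicographically greatest.

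Suppose its core is disconnected and has an even component. Form $F_\pm$, which are again such representatives by Lemma 6.2. By Lemma 6.4, there is a first index at which the sequence of $F_+$ or of $F_-$ differs from that of $F$. By maximality, at this index both values are at most that of $F$, and one is smaller. This contradicts Lemma 6.3. ∎

## 7. The size of the core

Let $F$ be good and bounding, with core $Z$. Let $H_i\le\Lambda$ be the image of $\pi_1Z_i^*$. It is a free group, of rank $r_i$ say.

**Lemma 7.1.** *For each $i$, we have $-\chi(Z_i)\ge r_i-1$.*

*Proof.* Let $\widehat M\to\widetilde M$ be the infinite cyclic cover defined by the fibered class $[S]$. Each component is the product of $\mathbb R$ with a surface with boundary. So $H_2(\widehat M)=0$.

Let $\widehat Z\subset\widehat M$ be the preimage of $Z^*$. We claim that $H_2(\widehat Z)=0$. Otherwise $H_3(\widehat M,\widehat Z)\neq0$, so some component of $\widehat M\setminus\operatorname{int}\widehat Z$ is compact and misses $\partial\widehat M$. This component contains a lift of a component of $\widetilde F$. The lift is closed, hence null-homologous. But components of $\widetilde F$ have positive norm, by Lemma 4.3. This proves the claim.

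Take homology with coefficients in the field $\mathbb Q(t)$, twisted by $[S]$, and write $h_k$ for the dimensions. Let $Z'$ be a component of the preimage of $Z_i^*$ in $\widetilde M$, of degree $d\in\{1,2\}$. By the claim, $h_2(Z')=0$. The image $H'$ of $\pi_1Z'$ in $\Lambda$ has index $d$ in $H_i$.

Now $[F]$ is a positive multiple of $[S]+v$ for some $v\in V$, and $[F]$ vanishes on $Z'$. So $[S]=-v$ on $Z'$, and the coefficient system is pulled back from $H'$. Since $\pi_1Z'\to H'$ is onto, we have $h_1(Z')\ge h_1(H')$ and $h_0(Z')=h_0(H')$. Therefore

$$-d\,\chi(Z_i^*)=h_1(Z')-h_0(Z')\ \ge\ h_1(H')-h_0(H')=d\,(r_i-1).$$

Finally, $\chi(Z_i^*)=\chi(Z_i)$, because the two manifolds have the same boundary. ∎

The next lemma is a twisted version of the deformation argument in [Ag, Lemma 4.1] and [AZ, Theorem 1.3].

**Lemma 7.2.** *Suppose $[F]$ is a multiple of the vertex $\alpha_0$. If $v\in H^1(\Lambda;\mathbb Q_w)$ vanishes on every $H_i$, then $v=0$.*

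*Proof.* Every plug lies in $Z^*$, so $v\in V$. After scaling $v$, represent it by a smooth map $g:\widetilde M\to\mathbb R/\mathbb Z$ that is zero near $\widetilde Z^*$ and satisfies $g\circ\tau=-g$.

The complement of $\operatorname{int}\widetilde Z^*$ is $D=\widetilde J\cup(\widetilde F\times[0,1])$. Since $J$ is coherent, the interval fibers give an oriented one-dimensional foliation of $D$. It is tangent to $\partial\widetilde M$ and is reversed by $\tau$.

Choose a function $\beta$ from the base of $J$ to $[0,1]$ that vanishes exactly along the frontier of $J$. Define $\theta:\widetilde M\to\mathbb R/\mathbb Z$ as follows.

* On $\widetilde Z^*$, put $\theta=0$.
* On $\widetilde J$, put $\theta=\beta s/4$, where $s\in[-1,1]$ is the oriented fiber coordinate.
* On each fiber of $\widetilde F\times[0,1]$, interpolate linearly from the initial value, lifted to $[0,1/4]$, to the final value, lifted to $[3/4,1]$.

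Then $\theta$ represents $[F]$, satisfies $\theta\circ\tau=-\theta$, and has positive derivative along the leaves away from $\widetilde Z^*$. Smooth it there, keeping these properties.

For large $k$, the maps $k\theta\pm g$ also increase along the leaves away from $\widetilde Z^*$. Their preimages of $1/2$ are therefore transverse to the foliation. They descend to co-oriented surfaces $T_\pm\subset X$ of class $k[F]\pm v$.

These surfaces have no sphere or disk components. A sphere would bound a ball in $M$ that misses $Z$, and the boundary of a disk would bound a disk in $\partial M$. In either case, transversality to the foliation would contradict the Poincaré–Hopf theorem.

The Euler characteristic of a positively transverse surface in $D$ is the value on it of the relative Euler class of the normal plane field. So it is linear in the class of the surface in $H_2(D,\partial\widetilde M)\cong H^1(D,\partial\widetilde Z^*)$. Hence

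$$\chi_-(T_+)+\chi_-(T_-)=2k\,\chi_-(F)=e([T_+])+e([T_-]).$$

By Lemma 4.2, $x=e$ on both classes $k[F]\pm v$. So $\alpha_0\pm\varepsilon v\in\mathcal P$ for some $\varepsilon>0$. Since $\alpha_0$ is a vertex, $v=0$. ∎

### Proof of Theorem 1.1

Take $F$ as in Proposition 6.1. We claim that

$$\sum_i(r_i-1)\ \ge\ b-1.$$

If $Z$ is connected, then $H_1$ contains a conjugate of every $\pi_1P_j$. So it surjects onto the abelianization of $\Lambda$, and $r_1\ge b$.

Otherwise every $Z_i$ is odd. Then $w$ is nontrivial on $\Lambda$ and on every $H_i$, so

$$\dim H^1(\Lambda;\mathbb Q_w)=b-1,\qquad \dim H^1(H_i;\mathbb Q_w)=r_i-1.$$

By Lemma 7.2, the restriction map $H^1(\Lambda;\mathbb Q_w)\to\bigoplus_iH^1(H_i;\mathbb Q_w)$ is injective. This proves the claim.

By (6.1) and Lemma 7.1,

$$\operatorname{vol}(S^3\setminus K)\ \ge\ -v_8\,\chi(Z)\ \ge\ v_8\sum_i(r_i-1)\ \ge\ v_8(b-1)=v_8\,\chi_-(\mathbb G'_\sigma).\qquad∎$$

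## References

[Ag] I. Agol, *Criteria for virtual fibering*, J. Topol. 1 (2008).

[AST] I. Agol, P. Storm, W. Thurston, *Lower bounds on volumes of hyperbolic Haken 3-manifolds*, with an appendix by N. Dunfield, J. Amer. Math. Soc. 20 (2007).

[AZ] I. Agol, Y. Zhang, *Guts in sutured decompositions and the Thurston norm*, arXiv:2203.12095.

[BMPW] P. Bartholomew, S. McQuarrie, J. Purcell, K. Weser, *Volume and geometry of homogeneously adequate knots*, arXiv:1406.0195.

[BCSZ] S. Boyer, M. Culler, P. Shalen, X. Zhang, *Characteristic subsurfaces and Dehn filling*, Trans. Amer. Math. Soc. 357 (2005).

[CGLS] M. Culler, C. Gordon, J. Luecke, P. Shalen, *Dehn surgery on knots*, Ann. of Math. 125 (1987).

[DL] O. Dasbach, X.-S. Lin, *On the head and the tail of the colored Jones polynomial*, Compos. Math. 142 (2006).

[FP] K. Finlinson, J. Purcell, *Volumes of Montesinos links*, Pacific J. Math. 282 (2016); arXiv:1502.07991.

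[FKP] D. Futer, E. Kalfagianni, J. Purcell, *Guts of Surfaces and the Colored Jones Polynomial*, Lecture Notes in Math. 2069, Springer, 2013.

[FKP2] D. Futer, E. Kalfagianni, J. Purcell, *Dehn filling, volume, and the Jones polynomial*, J. Differential Geom. 78 (2008).

[Gi] A. Giambrone, *Semi-adequate closed braids and volume*, arXiv:1406.7337.

[HT] A. Hatcher, W. Thurston, *Incompressible surfaces in 2-bridge knot complements*, Invent. Math. 79 (1985).

[He] J. Hempel, *3-Manifolds*, Ann. of Math. Studies 86, 1976.

[JS] W. Jaco, P. Shalen, *Seifert fibered spaces in 3-manifolds*, Mem. Amer. Math. Soc. 21 (1979), no. 220.

[Jo] K. Johannson, *Homotopy Equivalences of 3-Manifolds with Boundaries*, Lecture Notes in Math. 761, Springer, 1979.

[La] M. Lackenby, *The volume of hyperbolic alternating link complements*, Proc. London Math. Soc. 88 (2004).

[LT] M. Lackenby, A. Tsvietkova, *Polynomially many surfaces of fixed Euler characteristic in a hyperbolic 3-manifold*, arXiv:2603.03716.

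[Oz] M. Ozawa, *Essential state surfaces for knots and links*, J. Aust. Math. Soc. 91 (2011).

[Th] W. Thurston, *A norm for the homology of 3-manifolds*, Mem. Amer. Math. Soc. 59 (1986), no. 339.

[Zh] Y. Zhang, *Guts and the minimal volume orientable hyperbolic 3-manifold with 3 cusps*, arXiv:2304.09950.
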